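# Short proofs for surfaces with $p_g=q=1$ and $K^2=2$: the Tate conjecture, big monodromy and minimal Picard number

Claude

*Autonomous unpublished manuscript*

## 1. Results

Lewis and Lyons [LL] prove three theorems about minimal surfaces with $p_g=q=1$ and $K^2=2$, culminating in the Tate conjecture. We prove all three, independently of one another and without a computer.

**Theorem 1** ([LL, Theorem 1.3]). *Let $X$ be a surface with $p_g=q=1$, $K^2=2$ and $K$ ample, over a finitely generated field $k_0$ of characteristic zero with algebraic closure $k$. For every prime $\ell$:*

1. *the representation of $\mathrm{Gal}(k/k_0)$ on $H^2(X_k,\mathbb Q_\ell(1))$ is semisimple;*
2. *every class fixed by an open subgroup is a $\mathbb Q_\ell$-linear combination of divisor classes.*

Over $\mathbb C$, let $V\subset H^2(X,\mathbb Q)$ be the orthogonal complement of the canonical class and an Albanese fibre. The family in the next statement is recalled in §3.

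**Theorem 2** ([LL, Theorem 1.2]). *The monodromy group of the family of these surfaces is Zariski dense in $\mathrm O(V)$. This already holds for the subfamily with any fixed Albanese curve $E$.*

**Theorem 3** (cf. [LL, Theorem 1.1]). *Let $E$ be the curve $y^2=x^3-x+1$. For $\{P,Q\}\in \mathrm{Sym}^2E$ put $x_1=x(P)$ and $x_2=x(Q)$. The normal double cover of $\mathrm{Sym}^2E$ given by*
$$w^2=(x_1-x_2)^3\,y(P-Q)+9\,(x_1-x_2)^2(x_1+x_2)$$
*is a smooth surface over $\mathbb Q$ with $p_g=q=1$, $K^2=2$, $K$ ample, and geometric Picard number $2$.*

### Previous proofs

In [LL] the three results form a chain. An example of Picard number 2 is certified by computer point counts over $\mathbb F_{3^n}$ for $n\le10$. That example and a Gröbner basis analysis of a pencil give Theorem 2. Theorem 1 then follows by the method of motivated cycles of André [An] and Lyons [Ly].

The best general result I know is due to Moonen [Mo]. It includes the following criterion, from which he also deduces Theorem 1, without assuming $K$ ample.

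**Theorem 4** (Moonen). *Let $f:\mathcal X\to U$ be a smooth projective family of connected varieties over a smooth connected complex variety. Suppose that $h^{2,0}=1$ and that the line $H^{2,0}$ is not locally constant in $R^2f_*\mathbb C$. If $X$ is defined over a finitely generated field $k_0\subset\mathbb C$ and $X_{\mathbb C}$ is a fibre of $f$, then (1) and (2) hold for $X$.*

Moonen also proves the Mumford–Tate conjecture, which we do not treat. His proof has three cases, according to the endomorphism field of the variation. It uses André's motives, norm functors and new variants of the Kuga–Satake construction.

### What is new

The contribution of this paper is the proofs.

* **Tate conjecture (§§2–3).** We prove Theorem 4 in about a page, with no monodromy computation, motives, absolute Hodge classes or case distinctions. The local system $R^2f_*\mathbb Q(1)$ has a local basis each member of which is a divisor class *on some fibre*. Galois equivariance of the Kuga–Satake map can be tested on that basis, where it is immediate.
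* **Monodromy (§4).** We vary the equation of the branch curve, and not only the curve. Rescaling the equation has monodromy $-1$, which forces the vanishing cycles to span $V$. This replaces the arithmetic input of [LL].
* **Picard number (§5).** Our explicit surface differs from the one in [LL]. It is certified by a short calculation modulo 9.

The use of Kuga–Satake varieties in families is due to Deligne [D1]. A single fibre with an extra divisor class is used, together with big monodromy, in [An, Ly]. Guo and Yang [GY] use density of Noether–Lefschetz loci for a related comparison in $p$-adic Hodge theory. Section 4 uses classical Lefschetz theory. The lifting obstruction in §5 goes back to Raynaud and was applied to Picard numbers by Elsenhans and Jahnel [EJ].

## 2. Proof of Theorem 4

Put $\mathbb H=R^2f_*\mathbb Q(1)$. This is a polarizable variation of Hodge structure with an integral lattice, of type $(1,-1),(0,0),(-1,1)$, with $h^{1,-1}=1$. Besides the Lefschetz $(1,1)$-theorem, we use two classical results.

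**Kuga–Satake construction** ([KS], [D1, §§4–5]). *For any such variation, after replacing $U$ by a connected finite étale cover, there are an abelian scheme $a:\mathcal A\to U$ and an injective morphism of variations of Hodge structure*
$$j:\mathbb H\longrightarrow\mathbb E:=\underline{\mathrm{End}}(R^1a_*\mathbb Q).$$

The usual formulation embeds the even Clifford algebra in $\mathbb E$. Apply it to $\mathbb H\oplus\mathbb Qe$, with $e$ constant of type $(0,0)$, and compose with $v\mapsto ve$. This is a statement over $\mathbb C$ and says nothing about Galois actions.

**Faltings' theorem** ([FW, Chapter VI]). *If $A$ is an abelian variety over a finitely generated field $F$ of characteristic zero, then $H^1(A_{\bar F},\mathbb Q_\ell)$ is a semisimple Galois module, and its equivariant endomorphisms come from $\mathrm{End}(A)\otimes\mathbb Q_\ell$.*

### Step 1. A basis of classes that are algebraic somewhere

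This step is the density argument of Green and Oguiso; see [Vo, Proposition 5.20] and [Og].

Choose a holomorphic disc $\mathbb D\subset U$ on which the line $H^{1,-1}$ is not constant. Trivialize $\mathbb H$ over $\mathbb D$, with fibre $\Lambda$ and polarization $(\ ,\ )$. Let $\omega(t)\in\Lambda_{\mathbb C}$ be a holomorphic generator of that line. A class $v\in\Lambda$ is a Hodge class at $t$ exactly when $(v,\omega(t))=0$.

There is a real vector $v_0$ such that $(v_0,\omega(t))$ vanishes at $t=0$ but not identically. Otherwise every $\omega(t)$ would lie in the plane spanned by $\omega(0)$ and $\overline{\omega(0)}$. That plane has only two isotropic lines, so $\mathbb C\omega(t)$ would be constant.

By Rouché's theorem, $(v,\omega(t))$ has a zero in $\mathbb D$ for every $v$ near $v_0$. The rational vectors in a nonempty open subset of $\Lambda_{\mathbb R}$ span $\Lambda$. So there are a basis $v_1,\dots,v_n$ of $\Lambda$ and points $u_1,\dots,u_n\in\mathbb D$ such that $v_i$ is a Hodge class at $u_i$.

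By the Lefschetz theorem, $v_i$ is the class of a $\mathbb Q$-divisor on $\mathcal X_{u_i}$. Its image $j_{u_i}(v_i)$ is a Hodge endomorphism of $H^1(\mathcal A_{u_i},\mathbb Q)$, so it comes from $\mathrm{End}(\mathcal A_{u_i})\otimes\mathbb Q$.

### Step 2. The map $j$ is Galois equivariant

Fix an isomorphism $X_{\mathbb C}\cong\mathcal X_u$. Choose a finitely generated field $F$, with $k_0\subset F\subset\mathbb C$, over which all of the following are defined: $U$, $\mathcal X$, $\mathcal A$, the points $u,u_1,\dots,u_n$, this isomorphism, and the $n$ divisors and $n$ endomorphisms of Step 1.

By the comparison theorem, and the invariance of the étale fundamental group under $\bar F\subset\mathbb C$, we may regard $j$ as a morphism of lisse sheaves:
$$j\in\mathrm{Hom}_{U_{\bar F}}(\mathbb H_\ell,\mathbb E_\ell).$$
The group $G_F=\mathrm{Gal}(\bar F/F)$ acts on this space, compatibly with taking stalks at $F$-rational points. It fixes both $v_i\in\mathbb H_{\ell,u_i}$ and $j_{u_i}(v_i)$. So for $\sigma\in G_F$,
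$$(\sigma j)_{u_i}(v_i)=\sigma\big(j_{u_i}(\sigma^{-1}v_i)\big)=j_{u_i}(v_i).$$

Now $\sigma j-j$ is a morphism of local systems on $U(\mathbb C)$. Over $\mathbb D$ it is a constant linear map that kills the basis $v_1,\dots,v_n$. Since $U$ is connected, $\sigma j=j$. In particular
$$j_u:H^2(X_{\bar F},\mathbb Q_\ell(1))\hookrightarrow \mathrm{End}\,H^1(\mathcal A_{u,\bar F},\mathbb Q_\ell)$$
is $G_F$-equivariant.

### Step 3. Conclusion

The image of $G_F$ in $\mathrm{Gal}(k/k_0)$ is open, and $\mathrm{NS}(X_k)=\mathrm{NS}(X_{\mathbb C})$. So it suffices to prove (1) and (2) over $F$.

Tensor products of semisimple representations in characteristic zero are semisimple. By Faltings' theorem the target of $j_u$ is therefore semisimple, and so is its source. This proves (1).

Let $N\subset\mathbb E_u$ be the rational subspace coming from $\mathrm{End}(\mathcal A_{u,\mathbb C})\otimes\mathbb Q$. If $v$ is fixed by an open subgroup, Faltings' theorem gives $j_u(v)\in N\otimes\mathbb Q_\ell$. Since $j_u$ is defined on rational cohomology, $v\in j_u^{-1}(N)\otimes\mathbb Q_\ell$. Since $j_u$ is an injective morphism of Hodge structures, $j_u^{-1}(N)$ consists of Hodge classes, hence of classes of $\mathbb Q$-divisors. This proves (2). ∎

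## 3. The surfaces, and the proof of Theorem 1

Let $E:y^2=x^3+ax+b$ be an elliptic curve with origin $O$, and let $S=\mathrm{Sym}^2E$. Put
$$D=\{\{O,Q\}:Q\in E\},\qquad G=\{\{P,-P\}:P\in E\},$$
$$L=\mathcal O_S(3D-G),\qquad H=H^0(S,L^2).$$
For $s\in H$, let $X_s$ be the double cover $w^2=s$ in the total space of $L$. Let $U\subset H$ be the open set of nonzero sections with smooth zero divisor. The $X_s$ form a smooth projective family over $U$.

**Classification** (Bombieri–Catanese [Ca], Horikawa [Ho]). *The complex surfaces with $p_g=q=1$, $K^2=2$, $K$ ample and Albanese curve $E$ are exactly the $X_s$ with $s\in U$. The curves $D$ and $G$ pull back to a canonical divisor and an Albanese fibre.*

We regard sections of $L$ and $L^2$ as rational functions on $S$. Write $x_1=x(P)$ and $x_2=x(Q)$, and let $dz_1,dz_2$ be the two pullbacks of $dx/2y$ to $E\times E$. On $E\times E$,
$$\mathrm{div}(x_1-x_2)=\{P=Q\}+\{P=-Q\}-2\{P=O\}-2\{Q=O\}.\tag{3.1}$$
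This has two consequences.

First, the symmetric form $(x_1-x_2)\,dz_1\wedge dz_2$ has divisor $G-2D$ on $S$. Hence
$$\omega_s=\frac{(x_1-x_2)\,dz_1\wedge dz_2}{w}$$
is a regular 2-form on $X_s$ that vanishes only over $D$.

Second, the symmetric function
$$s_0=(x_1-x_2)^3\,y(P-Q)$$
is a section of $L^2$ with zero divisor $G+C$. Here $C$ is the union of the three disjoint smooth curves $\{\{P,P+e\}:P\in E\}$, for $e$ of order 2. The curves $G$ and $C$ meet transversally at the six points $\{P,-P\}$ with $P$ of order 4. We call these points *the nodes*. None of them lies on $D$.

**Proof of Theorem 1.** Embed $k$ in $\mathbb C$. By the classification and Theorem 4, it suffices to show that the line $\mathbb C[\omega_s]$ is not locally constant on $U$.

The section $s_1=(x_1-x_2)^2$ of $L^2$ vanishes only on $D$ and the diagonal, so it is nonzero at the nodes. Hence $s=s_0+ts_1$ lies in $U$ for small $t\neq0$. By the Morse lemma, near a node and in a local trivialization of $L$, the family is
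$$w^2=uv+\epsilon(t),\qquad \omega_s=g\,\frac{du\wedge dv}{w},$$
where $\epsilon$ has a simple zero at $0$ and $g$ is a unit.

The vanishing cycle $\delta$ is the sphere $\{v=-\bar u,\ w\in\mathbb R,\ w^2+|u|^2=1\}$ scaled by $\sqrt{\epsilon(t)}$. On the unscaled sphere, $du\wedge dv/w$ is a nonzero constant multiple of the area form. Thus
$$\int_\delta\omega_s=(c+o(1))\sqrt{\epsilon(t)},\qquad c\ne0.$$
On the other hand, $\int_{X_s}\omega_s\wedge\bar\omega_s$ is bounded below by a positive constant, as one sees by integrating over a fixed ball in $S$ away from $G+C$. So the ratio
$$\Big|\int_\delta\omega_s\Big|^2\Big/\int_{X_s}\omega_s\wedge\bar\omega_s$$
is nonzero and tends to $0$ with $t$. It would be constant if $\mathbb C[\omega_s]$ were locally constant. ∎

## 4. Proof of Theorem 2

Fix $E$ over $\mathbb C$. The classes of $D$ and $G$ span $H^2(S,\mathbb Q)$, so $V$ is the $(-1)$-eigenspace of the covering involution. Noether's formula gives $b_2(X_s)=12$, and $V$ has signature $(2,8)$. Let $\Gamma\subset\mathrm O(V)$ be the image of $\pi_1(U)$.

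**Lemma 5.** *The system $|L^2|$ defines a morphism $\varphi$ that is birational onto its image. Its differential is nowhere zero, and is injective outside a finite set.*

*Proof.* Define $\mu:S\to\mathrm{Sym}^2\mathbb P^1=\mathbb P^2$ and $\xi:S\to\mathbb P^1$ by
$$\mu\{P,Q\}=\{x_1,x_2\},\qquad \xi\{P,Q\}=x(P-Q).$$
Let $\Delta\subset S$ be the diagonal. By (3.1), multiplication by $(x_1-x_2)^2$ identifies
$$\mu^*\mathcal O(1)\otimes\xi^*\mathcal O(1)=\mathcal O(2D+\Delta)$$
with $L^2$. So $\varphi$ is a morphism, and both $\mu$ and $\xi$ factor through it.

A general fibre of $\mu$ consists of the four points $\{\pm P,\pm Q\}$. The function $\xi$ separates them up to a common sign. The odd function $s_0/s_1$ detects that sign. Thus $\varphi$ is birational onto its image.

Simultaneous translation of $P$ and $Q$ gives a nowhere vanishing vector field $\partial$ on $S$, tangent to $C$ and transverse to $G$. Off $C$, the map $\xi$ is a submersion with kernel $\mathbb C\partial$. (Along $\Delta$, use the local coordinates $z_1+z_2$ and $(z_1-z_2)^2$.) At a smooth point of $\mathrm{div}(s_0)=G+C$, the kernel of $d\varphi$ is tangent to that divisor. It follows that $\ker d\varphi\subset\mathbb C\partial$ away from the nodes, and that $\ker d\varphi=0$ on $G\setminus C$.

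Off $G$, we have $d\mu(\partial)\ne0$ unless $P$ and $Q$ are both ramification points of $x$. This excludes only finitely many points. Finally, $\mu$ embeds $G$ as a conic, so $d\varphi\ne0$ at the nodes. ∎

**The element $-1$ lies in $\Gamma$.** Over the loop $e^{2\pi it}s$, $0\le t\le1$, the family is trivialized by $w\mapsto e^{\pi it}w$. The monodromy is the covering involution, which acts on $V$ as $-1$.

**The discriminant.** Let $n=\dim H$, and let $S^\circ$ be the locus where $d\varphi$ is injective. The variety
$$I=\{(p,s)\in S^\circ\times H: s(p)=0,\ ds(p)=0\}$$
is a vector bundle of rank $n-3$ over $S^\circ$, so it is irreducible of dimension $n-1$. By Lemma 5, $H\setminus U$ is the union of the image of $I$ and finitely many linear subspaces of codimension 2. Since $-1\in\Gamma$, the set $U$ is not simply connected. So the closure $\Sigma$ of the image of $I$ is a hypersurface, and it is the only one in $H\setminus U$.

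A general $s\in\Sigma$ has exactly one singular point, an ordinary double point. Here is the usual biduality argument. We have
$$T_{(p,s)}I=\{(\dot p,\dot s):\dot s(p)=0,\ d\dot s(p)+\mathrm{Hess}_p(s)\,\dot p=0\}.$$
By generic smoothness, this space maps isomorphically onto $T_s\Sigma$. So the Hessian is nondegenerate and $T_s\Sigma=\{\dot s:\dot s(p)=0\}$. This hyperplane determines $\varphi(p)$. It therefore determines $p$, because $\varphi$ is birational and $s$ is general.

**Vanishing cycles.** By the Picard–Lefschetz formula, a small loop around $\Sigma$ acts as a reflection
$$v\mapsto v+(v,\delta)\delta,\qquad(\delta,\delta)=-2.$$
It fixes the classes coming from $S$, so $\delta\in V$. Since $H$ is simply connected and $\Sigma$ is irreducible, the conjugates of this loop generate $\pi_1(U)$. Thus $\Gamma$ is generated by the reflections in the single orbit $\Gamma\delta$.

A vector orthogonal to $\Gamma\delta$ is fixed by $\Gamma$, hence by $-1$, and so is zero. Therefore $\Gamma\delta$ spans $V$.

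A nonzero $\Gamma$-stable subspace of $V_{\mathbb C}$ is not orthogonal to all of $\Gamma\delta$. By the reflection formula it contains one element of that orbit, hence all of them. So $V_{\mathbb C}$ is irreducible, and its invariant bilinear form is unique up to a scalar. A finite group preserves a definite real form, whereas $V$ is indefinite. Thus $\Gamma$ is infinite.

We finish with a standard lemma of linear algebra [D2, Lemme 4.4.2$^{\rm s}$]: *an algebraic subgroup of a complex orthogonal group that is generated, as an algebraic group, by the reflections in one spanning orbit of non-isotropic vectors is either finite or the whole orthogonal group.* It shows that $\Gamma$ is Zariski dense in $\mathrm O(V)$.

**Parametrizing by curves.** In [LL] the parameter is the branch curve, not its equation. This does not affect the result. Consider a family of these covers over a dense open set $T\subset|L^2|$, with monodromy group $\Gamma'$. Shrinking $T$ does not change $\Gamma'$. After shrinking, the family is $w^2=s(t)$ for a section $T\to U$, and the preimage of $T$ in $U$ is $T\times\mathbb C^\times$. Hence $\Gamma=\{\pm1\}\Gamma'$.

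The closure of $\Gamma'$ therefore contains $\mathrm{SO}(V)$. It also contains an element of determinant $-1$, because $\dim V$ is even. So $\Gamma'$ is dense in $\mathrm O(V)$. Letting $E$ vary can only enlarge the group. ∎

## 5. Proof of Theorem 3

Put $f(x)=x^3-x+1$ and $\kappa=\bar{\mathbb F}_3$, and let $W=W(\kappa)$ be the ring of Witt vectors. The curve $E:y^2=f(x)$ has good reduction at 3, and the divisor computations of §3 hold over $W$. Let $\mathcal Z\to\mathrm{Spec}\,W$ be the double cover
$$w^2=s_0+9(x_1-x_2)^2(x_1+x_2)$$
in $L$. Its special fibre $Z_0$ is $w^2=s_0$, which is singular exactly over the six nodes. We show that the only extra divisor classes on its resolution come from the six exceptional curves, and that no combination of them lifts.

The duplication formula is $y(2P)=\psi(x(P))/8y(P)^3$, where
$$\psi=x^6-5x^4+20x^3-5x^2+4x-7\equiv f^2+1\pmod 3.$$
So the nodes $\{P,-P\}$ are indexed by the six roots $\theta=x(P)\in\kappa$ of $f^2+1$. These roots are nonzero.

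### Step 1. A smooth model

Near a node, $E\times E\to S$ is étale and $x_1-x_2$ generates $L$. Put $\tilde w=w/(x_1-x_2)$, $u_0=x_1-x_2$ and $v_0=y(P-Q)$. Then
$$\tilde w^2=u_0v_0+9(x_1+x_2),\qquad\omega=dz_1\wedge dz_2/\tilde w.$$
Since $f'=-1$ in characteristic 3, at the node we have
$$du_0\wedge dv_0=2y(P)(dz_1+dz_2)\wedge(dz_2-dz_1)=y(P)\,dz_1\wedge dz_2.\tag{5.1}$$
The Morse lemma over $W$ gives étale coordinates $u\equiv u_0$ and $v\equiv v_0 \pmod 3$ in which
$$\tilde w^2=uv+9\tau^2,\qquad\tau\in W^\times,\quad\tau^2\equiv2\theta\pmod3.$$
In particular the generic fibre is smooth. By the classification it has the stated invariants and ample canonical class.

At each node, blow up the ideal $(u,\tilde w-3\tau)$. This ideal is invertible away from the closed point. So the local blow-ups glue to a proper algebraic space $\mathcal Y$ over $W$ with the same generic fibre. Put $\zeta=(\tilde w-3\tau)/u$. The two charts have coordinates $(u,\zeta)$ and $(v,\zeta^{-1})$, related by
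$$v=\zeta^2u+6\tau\zeta.\tag{5.2}$$
Thus $\mathcal Y$ is smooth over $W$. Its special fibre $Y$ is the minimal resolution of $Z_0$. The exceptional curve $R_\theta\subset Y$ is $u=0$ in the first chart and $v=0$ in the second.

### Step 2. The classes $D$, $G$ and $R_\theta$ span $\mathrm{NS}(Y)_{\mathbb Q}$

We cover $Z_0$ by a product of curves; compare the isotrivial surfaces of Polizzi [Po]. Consider the finite map
$$E\times\mathbb P^1\to S,\qquad(m,x(n))\mapsto\{m+n,m-n\}.$$
By the addition law, $x_1-x_2$ becomes $-4y(m)y(n)/(x(m)-x(n))^2$. So $s_0$ pulls back to
$$-8\,y(m)^3\,\psi(x(n))\big/(x(m)-x(n))^6.$$
This is a square on $C_1\times C_2$, where
$$C_1:\ t^4=x^3-x+1,\qquad C_2:\ r^2=\psi(x)$$
are smooth projective curves over $\kappa$, and $C_1\to E$ is given by $y=t^2$. We obtain a finite surjection $C_1\times C_2\to Z_0$.

The curve $C_1$ is an Artin–Schreier cover of the $t$-line with one branch point. By the Deuring–Shafarevich formula it has 3-rank zero.

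Write $\psi=\sum c_ix^i=x^6+x^4+2x^3+x^2+x+2$ over $\mathbb F_3$. The Cartier–Manin matrix of $C_2$ is
$$\begin{pmatrix}c_2&c_1\\c_5&c_4\end{pmatrix}=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
It is invertible, so $C_2$ is ordinary.

There is therefore no nonzero homomorphism between the two Jacobians, and $C_1\times C_2$ has Picard number 2. Numerical classes on $Z_0$ inject into those on $C_1\times C_2$, so $Z_0$ also has Picard number 2. Resolving its nodes adds exactly the classes $R_\theta$.

### Step 3. The obstruction to lifting

On the 3-adic completion of $\mathcal Y$ there is an exact sequence
$$0\to\mathcal O\xrightarrow{\ h\mapsto\exp(3h)\ }\mathcal O^\times\to\mathcal O_Y^\times\to1.$$
It gives a homomorphism
$$\mathrm{ob}:\mathrm{Pic}(Y)\to H^2(\mathcal Y,\mathcal O)$$
that kills restrictions of line bundles on $\mathcal Y$.

The target is a finitely generated $W$-module of rank $p_g=1$. Its reduction modulo 3 is $H^2(Y,\mathcal O_Y)$, which has dimension $h^0(S,K_S)+h^0(S,D)=0+1$. So the target is free of rank one.

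Modulo 3, $\mathrm{ob}$ is the usual obstruction to lifting a line bundle to $W/9$. Let $\alpha_\theta\in\kappa$ be the Serre duality pairing of $\mathrm{ob}(\mathcal O(R_\theta))\bmod3$ with $\omega$. We claim that
$$\alpha_\theta^2=\theta f(\theta).\tag{5.3}$$

Write $R=R_\theta$, with normal bundle $N_R$. The obstruction for $\mathcal O(R)$ is the image of the obstruction for the curve $R$ under the boundary map $H^1(R,N_R)\to H^2(Y,\mathcal O_Y)$; see [Mu, Lecture 23]. That map is Serre dual to restriction of 2-forms to $R$.

The curve $R$ has local lifts $u=0$ and $v=0$. By (5.2), the second is $u=-6\tau/\zeta$. So its obstruction is the Čech cocycle $\pm2\tau\zeta^{-1}\partial_u$.

Also $du\wedge dv=2\tilde w\,du\wedge d\zeta$, so (5.1) gives $\omega|_R=2y(P)^{-1}du\wedge d\zeta$. Contracting and taking the residue gives $\alpha_\theta=\pm\tau/y(P)$ in $\kappa$. Its square is $2\theta/f(\theta)$, which equals $\theta f(\theta)$ because $f(\theta)^2=-1$. This proves (5.3).

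### Step 4. The six $\alpha_\theta$ are linearly independent over $\mathbb F_3$

Let $\Phi$ be the cubing map of $\kappa$. Fix $\theta$, and put $i=f(\theta)$, $\alpha=\alpha_\theta$ and $\beta=\alpha^2=i\theta$. Then $i^2=-1$ and $\theta^3=\theta+i-1$, so $\theta^9=\theta+1$. Thus $\theta$ has degree 6 over $\mathbb F_3$. By (5.3), our six numbers are $\alpha,\Phi\alpha,\dots,\Phi^5\alpha$, up to signs.

We have $\beta^3+\beta=1+i$, and this is the minimal equation of $\beta$ over $\mathbb F_9$. Taking the norm gives $\beta^{91}=1+i$. Hence $\alpha^{728}=(1+i)^4=-1$, that is,
$$(\Phi^2+1)^3\alpha=(\Phi^6+1)\alpha=0.$$

Suppose that $(\Phi^2+1)^2\alpha=\alpha-\Phi^2\alpha+\Phi^4\alpha$ were zero. Whenever $a-b+c=0$, the elementary symmetric functions of $a^2,b^2,c^2$ satisfy $e_1^2=4e_2$. Here the three squares are the roots of $T^3+T-(1+i)$, for which $e_1=0$ and $e_2=1$. This is a contradiction.

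Since $T^2+1$ is irreducible over $\mathbb F_3$, the minimal polynomial of $\Phi$ on $\alpha$ is $(T^2+1)^3$. It has degree 6, which proves the independence.

### Step 5. Conclusion

By Step 4, the six elements $\mathrm{ob}(\mathcal O(R_\theta))$ are linearly independent over $\mathbb Z$. Indeed, the target is torsion-free, so a relation could be divided by its largest power of 3 and then reduced modulo 3.

Let $M$ be a line bundle on the geometric generic fibre, orthogonal to $D$ and $G$. It is defined over a finite extension of $W[1/3]$, which is totally ramified, say of degree $e$. It extends to the smooth model over the ring of integers of that field. Let $M_0$ be the restriction of this extension to $Y$. The norm of the extension is a line bundle on $\mathcal Y$ that restricts to $M_0^{\otimes e}$. Thus $\mathrm{ob}(M_0)=0$.

Specialization preserves intersection numbers. By Step 2, $M_0^{\otimes2}$ is therefore numerically equivalent to $\sum n_\theta R_\theta$, where $n_\theta=-M_0\cdot R_\theta$. Numerically trivial line bundles over $\bar{\mathbb F}_3$ are torsion, so $\mathrm{ob}$ kills them. Hence
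$$\sum_\theta n_\theta\,\mathrm{ob}(\mathcal O(R_\theta))=0,$$
and all $n_\theta$ vanish.

It follows that $M^2=M_0^2=0$. By the Hodge index theorem, $M$ is numerically trivial. Since $D$ and $G$ span a nondegenerate plane, the geometric Picard number is 2. ∎
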